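\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf 1}
\newcommand{\ini}{\mathrm{in}}

\begin{document}

\title{Global solutions without condensation for the kinetic equation of a gluon plasma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove global existence and uniqueness, for large data, for the space homogeneous isotropic kinetic equation of gluons with small angle scattering and collinear splitting, whenever the Coulomb logarithm is at least one. No Bose--Einstein condensate forms at any time, and the solution converges to the Planck distribution.
\end{abstract}

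\maketitle

\section{Introduction}

In this article we decide, for a standard kinetic model, whether an overpopulated gas of gluons forms a Bose--Einstein condensate on its way to equilibrium. The gluons released in a heavy ion collision are too many for a thermal distribution with the same energy. It was proposed in \cite{BGLMV} that the excess goes into a transient condensate if the processes that change the number of gluons are slow enough. We show that this never happens for the equation of Baier, Mueller, Schiff and Son \cite{BMSS}, in its homogeneous isotropic form \cite{BSW1}, however weak these processes are.

The unknown is an occupation number $f(t,p)\geq0$, where $p>0$ is the modulus of the momentum. After a choice of the unit of time, the equation reads
\begin{equation}\label{e:main}
p^2\partial_t f=\partial_p\Phi+\eps\sqrt{I_a}\,Q,\qquad \Phi=p^2\big(I_a\,\partial_pf+I_b\,f(1+f)\big).
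\end{equation}
Here
\[
I_a=\int_0^\infty p^2f(1+f)\dd p,\qquad I_b=2\int_0^\infty pf\dd p,\qquad T_*=I_a/I_b.
\]
The flux $\Phi$ describes elastic scattering. The operator $Q$ describes the splitting of a gluon of momentum $z=x+y$ into two collinear ones, and the reverse process. It is given by
\begin{equation}\label{e:Q}
\int_0^\infty Q\varphi\dd p=\iint_{0<x<y}\gamma\,\Big(f(z)\big(1+f(x)+f(y)\big)-f(x)f(y)\Big)\big(\varphi(x)+\varphi(y)-\varphi(z)\big)\dd x\dd y,
\end{equation}
with the Landau--Pomeranchuk--Migdal kernel
\[
\gamma(x,y)=\frac{(x^2+xy+y^2)^{5/2}}{(xyz)^{3/2}}.
\]
We do not truncate the singularity of $\gamma$ at $x=0$.

The only parameter is $\eps=2/\sqrt{\pi\mathcal L}$, where $\mathcal L$ is the Coulomb logarithm, which we treat as a constant (compare with equations (1)--(6) in \cite{BSW1}). The equation is derived for large $\mathcal L$, and in practice $\mathcal L$ is taken to be of order one. Our results cover $0<\eps\leq5/4$, which includes every $\mathcal L\geq1$.

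It is convenient to work with $u=pf$. We call $f\geq0$ a \emph{solution} on $[0,T)$ if
\begin{itemize}
\item $u\in C([0,T),L^1(0,\infty))$, and $(1+p)^6u$ is bounded for $t\leq T'$, for every $T'<T$,
\item $u$ is continuous in $(0,T)\times(0,\infty)$, and $C^{3/4}$ in $p$ uniformly on compact subsets,
\item \eqref{e:main} holds in the sense of distributions in $(0,T)\times(0,\infty)$.
\end{itemize}
The second condition makes \eqref{e:Q} absolutely convergent for $\varphi\in C_c^\infty(0,\infty)$. No boundary condition is imposed at $p=0$.

\begin{thm}\label{t:global}
Assume $0<\eps\leq5/4$. Let $f_0\geq0$ be a non zero function such that $p(1+p)^6f_0$ is bounded. Then \eqref{e:main} has a unique solution on $[0,\infty)$ with initial value $f_0$. Its energy is constant, its entropy is non decreasing, and
\[
f(t,p)\leq C/p\qquad\text{for all } t>0,\ p>0.
\]
The constant $C$ depends only on $\eps$, $\|pf_0\|_{L^\infty}$, and the energy and entropy of $f_0$.
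\end{thm}

There is no smallness, monotonicity or smoothness assumption. In particular, the theorem applies to the step functions $f_0=n_0\one_{\{p<1\}}$ used in the physics literature, for any $n_0>0$.

A condensate is fed by the flux of particles through $p=0$. If $pf\to c$ as $p\to0$, this flux is formally $I_b\,c\,(c-T_*)$. When $\eps=0$, the solutions computed in \cite{BWY} have $c>T_*$ after a finite time. Our definition of solution allows this behaviour. The next theorem shows that the equation rules it out.

\begin{thm}\label{t:noflux}
Let $\eps>0$ be arbitrary, and let $f$ be a solution on $[0,T)$ such that $f(t,\cdot)\not\equiv0$ for every $t$. Then, locally uniformly for $t\in(0,T)$,
\[
\lim_{p\to0}pf(t,p)=T_*(t)\qquad\text{and}\qquad\lim_{\eta\to0}\frac1\eta\int_\eta^{2\eta}\Phi(t,p)\dd p=0.
\]
\end{thm}

Thus, the solution of Theorem \ref{t:global} neither concentrates at $p=0$ nor sends any particles there. Our last result is that it thermalizes.

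\begin{thm}\label{t:planck}
Let $f$ be the solution of Theorem \ref{t:global}. Let $f_\infty(p)=(e^{p/T_\infty}-1)^{-1}$, where $\pi^4T_\infty^4/15=\int p^3f_0\dd p$. Then, as $t\to\infty$,
\[
\int_0^\infty(p+p^3)\,|f(t,p)-f_\infty(p)|\dd p\to0\qquad\text{and}\qquad T_*(t)\to T_\infty.
\]
\end{thm}

The main difficulty is to keep $I_a$ and $I_b$ finite. In the regime $f\gg1$, the equation is invariant under $u\mapsto\lambda u(\lambda^2\mu t,\mu p)$ for all $\lambda,\mu>0$. Hence neither the elastic nor the inelastic term is of lower order near a possible singularity. The energy scales like $\lambda/\mu^3$ and does not control $I_b$, which scales like $\lambda/\mu$. We show that $\int p^2u^3\dd p$, which scales like $I_b^3$, is dissipated up to lower order terms. This rests on an explicit inequality for $Q$ (Proposition \ref{p:sharp}), and it is the only place where we need $\eps\leq5/4$. We do not know whether solutions can blow up for large $\eps$. We do not treat anisotropic or expanding plasmas, or the full collision operator of \cite{AMY}.

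\medskip
\noindent\textbf{Notation.} A prime denotes the derivative in the momentum variable. We always write $z=x+y$, and $u_1,u_2,u_3$ stand for $u(x),u(y),u(z)$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\subsection{Comparison with previous results}

For the elastic equation, the onset of condensation was studied numerically in \cite{BLM}, and the evolution after the onset in \cite{BWY}. The role of inelastic collisions was controversial. Kurkela and Moore \cite{KM} argued against a condensate, while Huang and Liao \cite{HL} found that inelastic collisions speed up its onset. Blaizot, Liao and Mehtar-Tani \cite{BLMT} worked with a Bethe--Heitler kernel and found that soft radiation strongly hinders condensation. Barrera Cabodevila, Salgado and Wu \cite{BSW1,BSW2} concluded that there is no condensate for \eqref{e:main}, from an expansion at $p=0$ and from simulations.

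The limit $pf\to T_*$ in Theorem \ref{t:noflux} is the prediction of \cite{BLMT,BSW1}. Those arguments are formal. They also take for granted that $I_a$ and $I_b$ stay finite, which is the content of Theorem \ref{t:global}. We are not aware of any earlier existence theorem for \eqref{e:main}, even for short time.

Rigorous results for related bosonic equations that conserve the number of particles go in the opposite direction. Particles are lost at $p=0$ in the Kompaneets equation \cite{EHV,BILLP}, and solutions of the Nordheim equation can blow up and condense in finite time \cite{EV}. Collinear three-wave operators appear for phonons in \cite{AGT}, with a polynomial kernel. Smoothing effects of singular three-wave operators were proved for linearized equations in \cite{Esc,BL}.

We borrow several techniques from the Boltzmann equation without cut-off. There, the collision operator is written as an integro-differential operator whose kernel depends on the solution, plus a multiplication operator which is computed with the cancellation lemma of \cite{ADVW}. Silvestre \cite{Sil} used this splitting to obtain pointwise and H\"older estimates. Section \ref{s:two} contains the analogous splitting of $Q$. The combination of Young's inequality with such a cancellation appears in the $L^q$ estimates of \cite{DM}. We pass from $L^q$ to $L^\infty$ by the iteration of Moser and Alikakos \cite{Ali}.

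\section{Preliminaries}

In terms of $u$, we have $p\,\partial_tu=\Phi'+\eps\sqrt{I_a}\,Q$ and $\Phi=I_a(pu'-u)+I_b\,u(u+p)$. Moreover,
\begin{equation}\label{e:weak}
\int Q\varphi\dd p=\iint_{x<y}\Gamma J\,\big(\varphi(x)+\varphi(y)-\varphi(z)\big)\dd x\dd y,
\end{equation}
where
\[
J=J_0+xyu_3,\qquad J_0=u_1(yu_3-zu_2)+xu_2u_3,\qquad
\Gamma=\Big(\frac1x+\frac1y-\frac1z\Big)^{5/2}=\frac{\kappa(x,y)}{x^{5/2}},
\]
and $\kappa=(1+x^2/(yz))^{5/2}$. Note that $1\leq\kappa\leq3$ for $x<y$, and that $\Gamma$ is decreasing in $y$.

\subsection{Macroscopic quantities}

We write
\[
U=\int u\dd p,\qquad N=\int pu\dd p,\qquad E=\int p^2u\dd p,\qquad S=\int p^2\Psi(f)\dd p,
\]
with $\Psi(f)=(1+f)\log(1+f)-f\log f$. These last three are the number of particles, the energy and the entropy. We have $I_b=2U$ and $I_a=\|u\|_{L^2}^2+N$.

\begin{lemma}\label{l:macro}
Consider functions $u\geq0$ with $E\leq\bar E$.
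\begin{enumerate}
\item If $S\geq\bar S>0$, then $c\leq N\leq CU\leq CI_a^{2/5}$, with constants depending on $\bar E$ and $\bar S$. In particular $U\geq c$ and $I_a\geq c$.
\item $S$ is continuous with respect to convergence of $u$ in $L^1(p\dd p)$.
\item The Planck distribution with energy $\bar E$ is the only maximizer of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\lambda>0$, we have $\Psi(f)\leq\lambda f-\log(1-e^{-\lambda})$, with equality only for $f=(e^\lambda-1)^{-1}$. The choice $\lambda=p/T_\infty$ gives (3). The choice $\lambda=M+\eta p$ gives
\[
S\leq MN+\eta E-\int p^2\log(1-e^{-M-\eta p})\dd p.
\]
Taking $\eta$ small and then $M$ large, we see that $S$ is small when $N$ is small. This gives $N\geq c$. It also gives (2), because $|\Psi(f)-\Psi(g)|\leq\Psi(|f-g|)$. Finally, $N^2\leq UE$, and $U\leq(RI_a)^{1/2}+E/R^2$ for every $R>0$. We take $R=I_a^{-1/5}$.
\end{proof}

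\subsection{Estimates for the heat equation}

Let $Z_R(\tau,p)=(\tau-R^2,\tau]\times(p-R,p+R)$. We recall two standard consequences of Duhamel's formula for
\begin{equation}\label{e:heat}
\partial_\tau v-v''=F'+H.
\end{equation}
A bounded solution in $Z_{2R}$ satisfies, for the parabolic H\"older seminorm,
\begin{equation}\label{e:heat-holder}
R^{3/4}[v]_{C^{3/4}(Z_R)}\leq C\big(\|v\|_{L^\infty(Z_{2R})}+R\|F\|_{L^\infty(Z_{2R})}+R^2\|H\|_{L^\infty(Z_{2R})}\big).
\end{equation}
In a rectangle with initial time $\tau_1$, extending $F$ and $H$ by zero, we get a particular solution $v_1$ such that
\begin{equation}\label{e:duhamel}
|v_1(\tau,p)|\leq\int_{\tau_1}^\tau\Big((\tau-\sigma)^{-1/2}\|F(\sigma)\|_{L^\infty}+\|H(\sigma)\|_{L^\infty}\Big)\dd\sigma.
\end{equation}
We will use the time variable $\tau$ defined by $\mathrm d\tau=I_a\dd t$, which makes the diffusion coefficient equal to one.

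\subsection{A truncated problem}\label{s:trunc}

For $0<\delta<1/2$, we pose the equation on $p>\delta$ with the boundary condition $u'(t,\delta)=0$. All integrals in $p$ are taken over $(\delta,\infty)$, and \eqref{e:weak} is restricted to $\delta<x<y$. We choose smooth positive initial data $u_0^\delta$, constant near $\delta$ and equal to a multiple of $e^{-p}$ for large $p$. We require that $u_0^\delta\to u_0=pf_0$ in $L^1$, that $\|u_0^\delta\|_{L^\infty}\leq2\|u_0\|_{L^\infty}$, and that $(1+p)^6u_0^\delta$ is bounded uniformly in $\delta$.

\begin{lemma}\label{l:trunc}
The truncated problem has a classical solution as long as $\|u\|_{L^\infty}$, $E$ and $1/I_a$ remain bounded. On compact time intervals, $(1+p)^6(u+|u'|)$ is bounded and $u\geq c\,u_0^\delta$, with constants depending on $\delta$.
\end{lemma}

\begin{proof}
Let $m=(1+p)^6$. We have
\[
Q(p)=\int_\delta^\infty(\Gamma J)(p,k)\dd k-\int_{\delta<k<p/2}(\Gamma J)(k,p-k)\dd k,
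\]
where $\Gamma$ and $J$ are extended symmetrically. Since $\Gamma(p,k)\leq3\min(p,k)^{-5/2}$, a term by term estimate gives
\[
\|mQ/p\|_{L^\infty}\leq C_\delta\,(1+\|u\|_{L^\infty}+U+N)\,\|mu\|_{L^\infty}.
\]
In the time $\tau$, the equation is $\partial_\tau u=u''+\mathcal N(u)$. Where $I_a>0$, the map $\mathcal N$ is locally Lipschitz from the space with norm $\|m(|u|+|u'|)\|_{L^\infty}$ to the space with norm $\|mu\|_{L^\infty}$. The Neumann heat semigroup maps the second space to the first with norm $O(\tau^{-1/2})$. This gives a local solution, which is classical by the Schauder estimates. Under the stated bounds, $\mathcal N(u)$ grows linearly in the first norm, so Gronwall's lemma continues the solution.

The function $Q/p$ is the sum of a bounded multiple of $u(p)$ and a gain term which is non negative when $u\geq0$. If we carry out the construction with $u_+$ in the gain term, the maximum principle gives $u\geq0$. Since the first two derivatives of $u_0^\delta$ are bounded by $C_\delta u_0^\delta$, it also gives $u\geq e^{-Ct}u_0^\delta$.
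\end{proof}

\section{The splitting operator as the sum of two terms}\label{s:two}

We write $Q=Q_1+Q_2$, where $Q_1$ collects the terms $\varphi(y)-\varphi(z)$ in \eqref{e:weak}, and $Q_2$ is the term $\varphi(x)$. This section applies to the truncated problem and also to the original one, which we refer to as $\delta=0$.

The leading part of $Q_1$ is an integro-differential operator of order $3/2$, whose kernel is proportional to $u(x)x^{-5/2}$ for jumps of size $x$. We write the jumps with $x<1$ in divergence form. Since $\varphi(y)-\varphi(z)=-\int_y^z\varphi'$, we get $Q_1=\mathcal F'+\mathcal R$, where
\begin{equation}\label{e:Q1}
\mathcal F(p)=\iint_{\substack{\delta<x<1\\ x<y<p<z}}\Gamma J\dd x\dd y,\qquad
\mathcal R(p)=\int_{1<x<p}(\Gamma J)(x,p)\dd x-\int_{1<x<p/2}(\Gamma J)(x,p-x)\dd x.
\end{equation}

The term $Q_2$ contains no derivative of $u$, but it is very large near $p=0$. For $s>1$, we set
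\begin{equation}\label{e:rl}
h=s-1,\qquad r=\Big(1+\frac1{s(s-1)}\Big)^{1/2},\qquad l=\Big(1+\frac1{s(s+1)}\Big)^{1/2}.
\end{equation}

\begin{lemma}\label{l:Q2}
We have $Q_2=p^{-3/2}(P-Du)$, where
\[
P(p)=\int_p^\infty\kappa(p,y)\,u(p+y)\,(u(y)+y)\dd y,\qquad D(p)=\int_p^\infty\beta(y/p)\,u(y)\dd y,
\]
and $\beta(s)=(s+1)l^5-\one_{\{s>2\}}(s-1)r^5$. Moreover, $0\leq P\leq3I_a$ and $|D(p)-I_b|\leq C\min(p\|u\|_{L^\infty},U)$.
\end{lemma}

\begin{proof}
By definition, $Q_2(x)=\int_x^\infty\Gamma J\dd y$. The terms $xu_3(u_2+y)$ in $J$ give $P$. In the term $yu_1u_3$, we change variables from $y$ to $z$, and combine the result with the term $-zu_1u_2$. This gives $D$, because $\kappa(x,sx)=l^5$ and $\kappa(x,(s-1)x)=r^5$. The bound for $P$ follows from $\kappa\leq3$. The bound for $D$ follows from $|\beta(s)-2|\leq Cs^{-2}$.
\end{proof}

\section{The splitting operator tested with powers of $u$}

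In this section $\delta>0$, $q\geq3$, and $u$ is a solution of the truncated problem at a fixed time. We estimate \eqref{e:weak} for $\varphi=pu^{q-1}$. We set
\[
g=u^{q/2},\qquad X=\|pg'\|_{L^2},\qquad Y=\|g\|_{L^2}.
\]
The identity $Y^2+\delta g(\delta)^2=-2\int pgg'$, together with $g(p)=-\int_p^\infty g'$ and $g(p)^2=-2\int_p^\infty gg'$, gives
\begin{equation}\label{e:hardy}
Y\leq2X,\qquad\sup pg^2\leq\min(X^2,2XY),\qquad\int p^2g^6\dd p\leq4X^6.
\end{equation}
The main contribution is the quadratic part of $J$. We call it
\[
W_q=\iint_{\delta<x<y}\Gamma J_0\,\big(xu_1^{q-1}+yu_2^{q-1}-zu_3^{q-1}\big)\dd x\dd y.
\]

\begin{lemma}\label{l:linear}
We have
\[
\int Q\,pu^{q-1}\dd p\leq W_q+3N\int p^{-1/2}u^{q-1}\dd p+12\int p^{3/2}u^q\dd p.
\]
\end{lemma}

\begin{proof}
By Young's inequality and $z\geq y$,
\[
xyu_3\big(xu_1^{q-1}+yu_2^{q-1}-zu_3^{q-1}\big)\leq x^2y\,u_3u_1^{q-1}+(1-1/q)\,xy^2(u_2^q-u_3^q).
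\]
The first term gives $3N\int p^{-1/2}u^{q-1}$. In the second we fix $x$, shift $y$, and use that $\Gamma$ decreases in $y$:
\[
\int_x^\infty\Gamma y^2(u_2^q-u_3^q)\dd y=\int_x^\infty\Big(\Gamma(x,y)y^2-\one_{\{y>2x\}}\Gamma(x,y-x)(y-x)^2\Big)u_2^q\dd y\leq6x^{-3/2}\int_x^\infty yu_2^q\dd y.
\]
We multiply by $x$ and integrate.
\end{proof}

The next lemma reduces $W_q$ to an expression which involves two values of $u$ instead of three. With $\alpha=1-2/q$ and the notation \eqref{e:rl}, let $A=A^+-A^-$ and $B=B^++B^-$, where
\begin{equation}\label{e:AB}
\begin{aligned}
A^+&=r\big(sr^2+\alpha/s-1+1/q\big), & A^-&=l\big(sl^2+\alpha/s\big),\\
B^+&=r\big(r^2-\alpha h-(1-1/q)\one_{\{s>2\}}\big),\qquad & B^-&=l\big(l^2+\alpha s-1/q\big).
\end{aligned}
\end{equation}

\begin{lemma}\label{l:pairs}
Let $p_s=\delta\max(1,1/h)$, and write $u=u(p)$ and $u_*=u(sp)$. Then
\[
W_q\leq\int_1^\infty\int_{p_s}^\infty p^{1/2}\big(A\,u^qu_*-B\,uu_*^q\big)\dd p\dd s.
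\]
\end{lemma}

\begin{proof}
Let $(\xi_1,\xi_2,\xi_3)=(x,y,-z)$ and $\rho=\Gamma^{1/5}$. Since $\sum\xi_i=0$, we have $\rho^4=(\sum\xi_i^{-1})^2=\sum\xi_i^{-2}$. Also, $J_0=\xi_1u_2u_3+\xi_2u_1u_3+\xi_3u_1u_2$. For a permutation $(i,j,k)$ of $(1,2,3)$, let
\[
\omega_{ijk}=\xi_i^2/\xi_j^2+\one_{\{|\xi_j|<|\xi_k|\}}.
\]
Then $\omega_{ijk}+\omega_{ikj}=\rho^4\xi_i^2$. Summing over the six permutations, the integrand of $W_q$ equals
\[
\rho\sum\Big(\omega_{ijk}\,u_i^{q-1}u_ju_k+\rho^4\xi_i\xi_k\,u_i^qu_j\Big).
\]
We use $u_i^{q-1}u_k\leq(1-1/q)u_i^q+u_k^q/q$ to bound this by $\rho\sum\mu_{ijk}u_i^qu_j$, where
\[
\mu_{ijk}=(1-1/q)\,\omega_{ijk}+\omega_{kji}/q+\rho^4\xi_i\xi_k.
\]
If $\vartheta=-\xi_j/\xi_i$, then $\xi_k/\xi_i=\vartheta-1$. The terms $\vartheta^{-2}$ cancel, and $\mu_{ijk}=\mu(\vartheta)$ with
\[
\mu(\vartheta)=\frac\alpha\vartheta+\vartheta+\frac1{\vartheta-1}-1+\frac1q+\Big(1-\frac1q\Big)\one_{\{\vartheta<1/2\}}+\frac1q\one_{\{|\vartheta|<1\}}.
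\]

Now we integrate each term with respect to the two momenta that appear in it, which we call $p<sp$. The third momentum is either $hp$ or $(s+1)p$. In the first case, $\rho=p^{-1/2}r$, and $\vartheta$ is $s$ or $1/s$. In the second case, $\rho=p^{-1/2}l$, and $\vartheta$ is $-s$ or $-1/s$. The measure is $p\dd p\dd s$ in both cases. We have
\[
r\mu(s)=A^+,\qquad r\mu(1/s)=-B^+,\qquad l\mu(-s)=-A^-,\qquad l\mu(-1/s)=-B^-.
\]
The first case occurs for $p>p_s$ and the second for $p>\delta$. Since $A^-,B^-\geq0$, we can drop the range $\delta<p<p_s$.
\end{proof}

The elementary properties of $A$ and $B$ that we need are proved in Lemma \ref{l:AB} in the appendix. We begin with a rough estimate, valid for every $q$.

\begin{prop}\label{p:rough}
There is a universal constant $C$ such that
\[
W_q\leq-\frac U2\int p^{-1/2}u^q\dd p+C\sqrt{I_a}\,X^{3/2}Y^{1/2}.
\]
\end{prop}

\begin{proof}
For $s\geq5$, we have $A\leq-1/2$ and $B\geq0$. Since $\int_\delta^{5p}u\leq(5pI_a)^{1/2}$, this range contributes at most $-\frac U2\int p^{-1/2}u^q+C\sqrt{I_a}\,Y^2$.

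For $s<5$, Lemma \ref{l:AB} (1) and the inequality $u^qu_*-uu_*^q\leq u_*(u^q-u_*^q)_+$ give
\[
Au^qu_*-Buu_*^q\leq2h^{-3/2}u_*\,g(p)\,|g(p)-g(sp)|+Ch^{-1/2}u_*\,g(p)^2.
\]
We have $\|u_*\|_{L^2}\leq\sqrt{I_a}$ and $\|g(\cdot)-g(s\,\cdot)\|_{L^2}\leq hX$. Using \eqref{e:hardy} for $p^{1/2}g$, the integral in $p$ is at most $Ch^{-1/2}\sqrt{I_a}\,(XY)^{1/2}(X+Y)$. We integrate in $s$ and use $Y\leq2X$.
\end{proof}

For $q=3$ we need to keep track of the constants. We extend $g$ to $(0,\delta)$ by its value at $\delta$, and define $G(\log p)=p^{1/2}g(p)$. The norms of $G$ and its derivative $G'$ are taken in $L^2(\mathbb R)$. We have
\begin{equation}\label{e:G}
\|G\|^2=Y^2+\delta u(\delta)^3,\qquad X^2=\|G'\|^2+\tfrac14\|G\|^2.
\end{equation}

\begin{prop}\label{p:sharp}
We have
\[
W_3\leq\sqrt{I_a}\,\big(0.67\,\|G'\|^2+0.43\,\|G\|^2\big)+C\delta^{1/2}\int u^4\dd p.
\]
\end{prop}

\begin{proof}
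Since $B\geq0$, only the values of $s$ with $A>0$ matter in Lemma \ref{l:pairs}. By Lemma \ref{l:AB}, they satisfy $h<3/2$ and $A\leq1.04\,h^{-3/2}$. All integrals in $s$ below are restricted to these values. Let $v=s^{1/3}u_*$, $a=s^{-1/3}A$ and $V=\int p^{1/2}u^4\dd p$. We have the identity
\begin{equation}\label{e:three}
Au^3u_*-Buu_*^3=\frac a2(u^4-v^4)+\frac a2(u+v)(v-u)^3+\Big(a-\frac Bs\Big)uv^3.
\end{equation}
The point is that the first term almost integrates to zero, and the second is cubic in $v-u$.

\smallskip
\noindent\textbf{The first term.} Changing variables,
\[
\int_{p_s}^\infty p^{1/2}(u^4-v^4)\dd p\leq(1-s^{-1/6})V+\int_{p_s}^{sp_s}p^{1/2}u^4\dd p.
\]
Since $1-s^{-1/6}\leq h/6$, the first part contributes at most
\[
\frac{1.04}{12}\int_0^{3/2}h^{-1/2}\dd h\;V\leq0.213\,V.
\]
For the second part, fix $p$. If $p\geq3\delta$, then $p_s<p<sp_s$ means $\delta/p<h<\delta/(p-\delta)$, and the integral of $h^{-3/2}$ over this interval is at most $2(\delta/p)^{1/2}$. If $p<3\delta$, it forces $h>1/3$. So this part contributes at most $C\delta^{1/2}\int u^4$.

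\smallskip
\noindent\textbf{The second term.} For $0\leq\lambda\leq1$, we have $(1-\lambda^2)(1-\lambda)^2\leq(1-\lambda^{3/2})^2$. Therefore
\[
(u+v)(v-u)^3\leq v\,(v^{3/2}-u^{3/2})^2.
\]
Let $\zeta=\log p$, $\sigma=\log s$ and $w(\zeta)=p^{1/2}u(p)\one_{\{p>\delta\}}$, so that $\|w\|_{L^2(\mathbb R)}\leq\sqrt{I_a}$. We have $v^{3/2}-u^{3/2}=p^{-1/2}(G(\zeta+\sigma)-G(\zeta))$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
\int_{p_s}^\infty p^{1/2}v\,(v^{3/2}-u^{3/2})^2\dd p&\leq s^{-1/6}\int_{\mathbb R}w(\zeta+\sigma)\big(G(\zeta+\sigma)-G(\zeta)\big)^2\dd\zeta\\
&\leq s^{-1/6}\sigma\int_{\mathbb R}G'(\zeta)^2\Big(\int_\zeta^{\zeta+\sigma}w\Big)\dd\zeta\leq s^{-1/6}\sigma^{3/2}\sqrt{I_a}\,\|G'\|^2.
\end{align*}
Since $\sigma\leq h/\sqrt s$, the second term contributes at most
\[
0.52\int_1^{5/2}s^{-5/4}\dd s\;\sqrt{I_a}\,\|G'\|^2\leq0.43\sqrt{I_a}\,\|G'\|^2.
\]

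\smallskip
\noindent\textbf{The third term.} By H\"older's inequality, $\int p^{1/2}uv^3\dd p\leq V$. By Lemma \ref{l:AB} (3), this term contributes at most
\[
\int_0^\infty\big(1.36\,h^{-1/2}-3\big)_+\dd h\;V=\frac{1.36^2}3\,V\leq0.617\,V.
\]

\smallskip
It remains to estimate $0.83\,V$. We use the sharp inequality $\|G\|_{L^4}^4\leq3^{-1/2}\|G'\|\,\|G\|^3$ of Sz.-Nagy \cite{Nagy}, and then Young's inequality:
\[
V=\int wG^2\dd\zeta\leq0.76\sqrt{I_a}\,\|G'\|^{1/2}\|G\|^{3/2}\leq0.76\sqrt{I_a}\,\Big(\frac38\|G'\|^2+\frac23\|G\|^2\Big).
\]
Finally, $0.43+0.83\cdot0.76\cdot\frac38<0.67$ and $0.83\cdot0.76\cdot\frac23<0.43$.
\end{proof}

\section{Bounds in $L^\infty$}

We call $E_\ini$ and $S_\ini$ the energy and entropy of $f_0$. With $\theta=f/(1+f)$, we define
\[
\mathcal D=\iint_{\delta<x<y}\gamma\,\big(\theta(z)-\theta(x)\theta(y)\big)^2\dd x\dd y.
\]

\begin{thm}\label{t:Linfty}
Assume $0<\eps\leq5/4$. There are constants $c$ and $C$, depending only on $\eps$, $E_\ini$, $S_\ini$ and $\|u_0\|_{L^\infty}$, with the following property. For any $T>0$ and $\delta$ sufficiently small, the solution of the truncated problem exists on $[0,T]$ and satisfies
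\begin{gather}
u\leq C,\qquad c\leq I_a,I_b\leq C,\label{e:bounds}\\
\frac{\mathrm dE}{\mathrm dt}=o(1),\qquad\frac{\mathrm dS}{\mathrm dt}\geq c\,\mathcal D-o(1),\label{e:ES}\\
\frac{\mathrm d}{\mathrm dt}\int p^4u\dd p+c\int p^3u\dd p\leq C.\label{e:moment}
\end{gather}
Here $o(1)\to0$ as $\delta\to0$, uniformly on $[0,T]$.
\end{thm}

\begin{proof}
Let $K>2\|u_0\|_{L^\infty}$ be a constant to be chosen. We work on the largest interval $[0,T_\delta]\subset[0,T]$ where $u\leq K$, $E\leq2E_\ini$ and $S\geq S_\ini/2$. There, Lemma \ref{l:macro} gives
\begin{equation}\label{e:macro}
c\leq N\leq CU\leq CI_a^{2/5}.
\end{equation}
The terms $o(1)$ may depend on $K$, but the constants $c$ and $C$ do not.

\smallskip
\noindent\textbf{Step 1. Energy and entropy.} Integrating by parts, $\int\Phi\dd p=-I_a\delta u(\delta)$. By the boundary condition, $\Phi(\delta)=u(\delta)\big(I_b(u(\delta)+\delta)-I_a\big)$. Since $\int Qp\dd p=0$, we get $\mathrm dE/\mathrm dt=-\delta\Phi(\delta)-\int\Phi=o(1)$.

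For the entropy, we use the test function $\varphi=-\log\theta=\log(1+p/u)$, which grows at most linearly by Lemma \ref{l:trunc}. We have $\Phi=u(u+p)(I_b-I_a\varphi')$. Therefore
\[
\int\varphi\,\Phi'\dd p=-\varphi(\delta)\Phi(\delta)+\int\frac{\Phi^2}{I_a\,u(u+p)}\dd p-\frac{I_b}{I_a}\int\Phi\dd p\geq-o(1),
\]
where we used $\varphi(\delta)\leq\delta/u(\delta)$. The integrand in \eqref{e:Q} equals
\[
\gamma\,(1+f(x))(1+f(y))(1+f(z))\,\big(\theta(z)-\theta(x)\theta(y)\big)\log\frac{\theta(z)}{\theta(x)\theta(y)}.
\]
Since $\theta<1$, we get $\int Q\varphi\geq\mathcal D$. This proves \eqref{e:ES}.

\smallskip
\noindent\textbf{Step 2. A differential inequality.} Let $E_q=\int p^2u^q\dd p$, for $q\geq3$. We test the equation with $pu^{q-1}$, integrate by parts, and drop two negative boundary terms. With Lemma \ref{l:linear}, we obtain
\begin{equation}\label{e:Eq}
\frac1q\frac{\mathrm dE_q}{\mathrm dt}\leq-\frac{4(q-1)}{q^2}I_aX^2+\frac2qI_a\big(Y^2+\delta u(\delta)^q\big)-\frac{4U}{q+1}\int u^{q+1}+\eps\sqrt{I_a}\,W_q+R_q,
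\end{equation}
where
\[
R_q=2U\int pu^q+\eps\sqrt{I_a}\Big(3N\int p^{-1/2}u^{q-1}+12\int p^{3/2}u^q\Big).
\]
Let $V_q=\eps\sqrt{I_a}\,U\int p^{-1/2}u^q$. For $0<\eta\leq1$, we split the middle integral at the level $u=3N/(\eta U)\leq C/\eta$. Using \eqref{e:macro} and the bound on $E$, we get
\begin{equation}\label{e:Rq}
R_q\leq\eta V_q+CI_a\int(p+p^{3/2})u^q+(C/\eta)^qI_a.
\end{equation}
Proposition \ref{p:rough}, \eqref{e:hardy} and Young's inequality turn \eqref{e:Eq} into
\begin{equation}\label{e:rough}
\frac1q\frac{\mathrm dE_q}{\mathrm dt}+\frac2qI_aX^2+\frac12V_q+\frac{4U}{q+1}\int u^{q+1}\leq Cq^3I_aY^2+R_q.
\end{equation}
By \eqref{e:hardy}, $E_{3q}\leq4X^6$. Interpolating with $E$ and with $E_{q/2}$, we get, for every $\eta>0$,
\begin{equation}\label{e:nash}
E_q\leq\eta X^2+C_{q,\eta},\qquad E_q\leq\eta X^2+C\eta^{-3/2}E_{q/2}^2.
\end{equation}

\smallskip
\noindent\textbf{Step 3. The critical exponent $q=3$.} By H\"older's inequality, $U\int u^4\geq\|u\|_{L^2}^2Y^2=(I_a-N)Y^2$. By \eqref{e:G}, the first three terms on the right hand side of \eqref{e:Eq} are at most
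\[
-I_a\Big(\frac89\|G'\|^2+\frac59\|G\|^2\Big)+NY^2+o(1).
\]
We apply Proposition \ref{p:sharp}. Since $\frac54\cdot0.67<\frac89$ and $\frac54\cdot0.43<\frac59$, we obtain
\[
\frac13\frac{\mathrm dE_3}{\mathrm dt}+cI_a(X^2+Y^2)\leq NY^2+R_3+o(1).
\]
We add a small multiple of \eqref{e:rough}, and then use \eqref{e:Rq} with $\eta$ small. For small $\delta$, this gives
\[
\frac{\mathrm dE_3}{\mathrm dt}+cI_a(X^2+Y^2)+cU\int u^4\leq CNY^2+CI_a\int(p+p^{3/2})u^3+CI_a.
\]
By \eqref{e:macro}, $NY^2\leq CU\int u^3\leq\eta U\int u^4+C_\eta I_a$. Moreover, $\int(p+p^{3/2})u^3\leq\eta Y^2+C_\eta E_3$, and $E_3$ is controlled by \eqref{e:nash}. Thus the right hand side can be replaced by $CI_a$, after reducing $c$.

Let $\omega=I_a^3/U$. By \eqref{e:macro}, $\omega\geq cI_a^{13/5}$. By H\"older's inequality, $U\int u^4\geq(I_a-N)^3/U\geq c\,\omega-C$. Using \eqref{e:nash} again, we conclude that
\[
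\frac{\mathrm dE_3}{\mathrm dt}+E_3+c\,\omega\leq C.
\]
Hence $E_3\leq C$, and
\begin{equation}\label{e:omega}
\int_{t_1}^{t_2}\omega\dd t\leq C(1+t_2-t_1)\qquad\text{for } 0\leq t_1\leq t_2\leq T_\delta.
\end{equation}

\smallskip
\noindent\textbf{Step 4. Higher exponents.} We combine \eqref{e:rough} with \eqref{e:Rq} for $\eta=1/4$. The right hand side becomes $Cq^3I_aY^2+CI_aE_q+C^qI_a$, and $V_q/4$ remains on the left. For any $\ell>0$, we have $Y^2\leq\ell^{1/2}\int p^{-1/2}u^q+\ell^{-2}E_q$. We choose $\ell^{1/2}=\eps U/(4Cq^3\sqrt{I_a})$, so that the first part is absorbed by $V_q/4$. Since $I_a+I_a^3/U^4\leq C\omega$, we get
\begin{equation}\label{e:moser}
\frac{\mathrm dE_q}{\mathrm dt}+cX^2\leq Cq^{16}\omega E_q+C^q\omega.
\end{equation}

Take $q=8$. By \eqref{e:nash}, $\mathrm dE_8/\mathrm dt\leq(C\omega-c/\eta)E_8+C\omega+C_\eta$. For $\eta$ small, \eqref{e:omega} and Gronwall's lemma give $E_8\leq C$, uniformly in time. Therefore
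\[
\int u^2\dd p\leq E_8^{1/4}\Big(\int_0^1p^{-2/3}\dd p\Big)^{3/4}+E+E_8\leq C.
\]
By \eqref{e:macro}, $I_a$, $I_b$ and $\omega$ are bounded.

Now the second inequality in \eqref{e:nash} turns \eqref{e:moser} into
\[
\frac{\mathrm dE_q}{\mathrm dt}+E_q\leq Cq^{40}E_{q/2}^2+C^q.
\]
Since $E_q(0)\leq C^q$, the numbers $b_q=\max(C,\sup_tE_q^{1/q})$ satisfy $b_q\leq(Cq^{40})^{1/q}\,b_{q/2}$. Iterating over $q=16,32,\dots$, we obtain $u\leq C$.

We choose $K$ larger than this constant. By \eqref{e:ES}, for small $\delta$ the three inequalities that define $T_\delta$ are strict on $[0,T_\delta]$. By Lemma \ref{l:trunc}, $T_\delta=T$.

\smallskip
\noindent\textbf{Step 5. The moment.} We use the test function $p^3$. The elastic part is at most $12I_aE-3I_b\int p^3u+o(1)$. Since $x^3+y^3-z^3=-3xyz$ and $J\geq u_1(yu_3-zu_2)$,
\[
\int Qp^3\dd p\leq3\iint\Gamma xyz\,u_1(zu_2-yu_3)\dd x\dd y.
\]
We shift $y$ as in Lemma \ref{l:linear}. The coefficient of $xu_1u_2$ in the integrand becomes
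\[
\Gamma(x,y)\,y(x+y)^2-\one_{\{y>2x\}}\Gamma(x,y-x)\,y(y-x)^2\leq24\,x^{-3/2}y^2.
\]
Thus $\int Qp^3\leq72E\int x^{-1/2}u\dd x\leq C$, and \eqref{e:moment} follows.
\end{proof}

\section{H\"older bounds}

In this section $\eps>0$ is arbitrary, and $u$ solves either the truncated problem or the original one ($\delta=0$). We work on a compact time interval $[0,\tau_0]$ where
\begin{equation}\label{e:Lambda}
u\leq\Lambda,\qquad\Lambda^{-1}\leq I_a,I_b\leq\Lambda.
\end{equation}
All constants may depend on $\Lambda$ and $\eps$. Let $\Theta=\eps I_a^{-1/2}$. By \eqref{e:Q1} and Lemma \ref{l:Q2}, the equation in the time $\tau$ is
\begin{equation}\label{e:local}
\partial_\tau u-u''+\Theta\,p^{-5/2}(I_bu-P)=F'+H,
\end{equation}
where
\[
F=\frac1p\Big(\frac{u(u+p)}{T_*}+\Theta\mathcal F\Big),\qquad H=\frac Fp+\frac{\Theta\mathcal R}p+\Theta\,p^{-5/2}(I_b-D)u.
\]
The natural length scale for \eqref{e:local} is
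\[
\varrho(\tau,p)=\tfrac14\min\big(p^{5/4},\ \tau^{1/2},\ 1,\ p-\delta\big).
\]
Note that $\varrho$ is comparable to its value for $\delta=0$ when $p\geq2\delta$. Given the weight $m=1$ or $m=(1+p)^6$, we define
\[
|v|_0=\sup_{\tau,p}\,m|v|,\qquad|v|_1=\sup_{\tau,p}\,m(p)\,\varrho^{3/4}\,[v(\tau,\cdot)]_{C^{3/4}(p-\varrho,\,p+\varrho)}.
\]

\begin{lemma}\label{l:FH}
For every $\eta>0$,
\[
m\,\varrho^{4/5}|F|+m\,\varrho^{8/5}|H|\leq\eta|u|_1+C_\eta|u|_0.
\]
The same holds if $\varrho$ is replaced by a smaller function, both here and in the definition of $|u|_1$. If $m=(1+p)^6$, we also have $m(1+p)^{-2}P\leq C|u|_0$.
\end{lemma}

\begin{proof}
In the integral defining $\mathcal F(p)$, we have $x<\min(1,p)$. The points $y$ and $z$ lie in $(p/2,2p)$, within distance $x$ of $p$. We write
\[
J=yu_1(u_3-u_2)+x(u_2u_3-u_1u_2+yu_3).
\]
Let $0<\eta<1$. We estimate $u_3-u_2$ by $|u|_1$ for $x<\eta\varrho$, and by $|u|_0$ otherwise. This gives
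\[
\frac mp|\mathcal F|\leq C\varrho^{-1/2}\big(\eta^{1/4}|u|_1+\eta^{-1/2}|u|_0\big)+C(1+p^{-1/2})|u|_0.
\]
In the integrals defining $\mathcal R$, we have $\Gamma|J|\leq Cp\,x^{-3/2}(u_2+u_3)$, so $m|\mathcal R|/p\leq C|u|_0$. Lemma \ref{l:Q2} gives $|I_b-D|\leq C\min(p,1)$. Since $1+1/p\leq C\varrho^{-4/5}$, the estimate follows after renaming $\eta$. The bound for $P$ is immediate from its formula.
\end{proof}

\begin{prop}\label{p:holder}
We have $|u|_1\leq C(1+|u|_0)$. The same bound holds for $m(p)\varrho^{3/4}[u]_{C^{3/4}(Z_\varrho(\tau,p))}$.
\end{prop}

\begin{proof}
The functions $m$ and $\varrho$ are comparable to their values at $(\tau,p)$ throughout $Z_{2\varrho}(\tau,p)$. We have $m\,p^{-5/2}|I_bu-P|\leq C\varrho^{-2}(1+|u|_0)$. Thus \eqref{e:heat-holder} and Lemma \ref{l:FH} give
\[
m(p)\,\varrho^{3/4}[u]_{C^{3/4}(Z_\varrho)}\leq C\eta|u|_1+C_\eta(1+|u|_0).
\]
If $|u|_1$ is finite, we take the supremum and absorb the first term. In general, we first work in a compact rectangle $[\tau_1,\tau_0]\times[p_1,p_2]$ with $\tau_1>0$ and $p_1>\delta$. We replace $\varrho$ by its minimum with $\frac14(\tau-\tau_1)^{1/2}$, $\frac14(p-p_1)$ and $\frac14(p_2-p)$. The corresponding seminorm is finite, and the same argument bounds it independently of the rectangle.
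\end{proof}

We also need two consequences of the maximum principle for the linear equation
\begin{equation}\label{e:lin}
\partial_\tau v-v''+\lambda(\tau)\,p^{-5/2}(v-\Sigma)=F'+H,\qquad c\leq\lambda\leq C.
\end{equation}
From now on, $m=(1+p)^6$ unless we say otherwise.

\begin{lemma}\label{l:max}
Let $v$ be bounded and continuous for $0<\tau\leq\tau_0$, with initial value $v_0$ in the sense of $L^1_{loc}$. Assume that it solves \eqref{e:lin}, and that $m\varrho^{4/5}|F|+m\varrho^{8/5}|H|\leq M$.
\begin{enumerate}
\item If $\tau_0\leq1$ and $p\geq p_0>4\delta$, then
\[
m|v|\leq C\|mv_0\|_{L^\infty}+C_{p_0}\tau_0^{1/10}\Big(|v|_0+M+\sup m(1+p)^{-5/2}|\Sigma|\Big).
\]
\item Let $\delta=0$, $n\geq1$, $R=np^{5/4}\leq p/2$ and $Z=Z_R(\tau,p)\cap\{\tau>0\}$. If $\tau>R^2$ or $v_0=0$, then
\[
|v(\tau,p)|\leq\sup_Z|\Sigma|+Cn^{-2}\sup_Z|v|+C_n\,p^{1/4}M.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
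For (1), we work in the strip $(0,\tau_0]\times(p-d,p+d)$, with $d=\min(p_0/2,1)$. There $\varrho\geq c_{p_0}\tau^{1/2}$. We move the term with $\lambda$ to the right hand side and take $v_1$ as in \eqref{e:duhamel}. Then $m(p)|v_1|$ is bounded by the last term in (1). The function $v-v_1$ solves the heat equation. We compare it, in the variables $(\bar\tau,\bar p)$, with
\[
\|v_0\|_{L^\infty(p-d,p+d)}+\frac{(\bar p-p)^2+2\bar\tau}{d^2}\,\sup|v-v_1|.
\]

For (2), let $v_1$ be given by \eqref{e:duhamel} in $Z$, with right hand side $F'+H$. In $Z$ we have $\varrho^{-4/5}\leq C(p^{-1}+\bar\tau^{-2/5})$. Thus
\[
|v_1|\leq CM\big(R/p+R^{1/5}+R^2/p^2+R^{2/5}\big)\leq C_n\,p^{1/4}M.
\]
The function $v-v_1$ solves \eqref{e:lin} with zero right hand side, and with $\Sigma-v_1$ in place of $\Sigma$. Since $\bar p^{-5/2}\geq cn^2/R^2$ in $Z$, the function
\[
\sup_Z|\Sigma-v_1|+\Big(\frac{(\bar p-p)^2+\tau-\bar\tau}{R^2}+\frac C{n^2}\Big)\sup_Z|v-v_1|
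\]
is a supersolution for $C$ large. It is at least $|v-v_1|$ on the parabolic boundary of $Z$. We evaluate it at $(\tau,p)$.
\end{proof}

\section{Absence of condensation and uniqueness}

\begin{proof}[Proof of Theorem \ref{t:noflux}]
The functions $I_a$ and $I_b$ are continuous and positive, so \eqref{e:Lambda} holds on compact time intervals. By Proposition \ref{p:holder} and Lemma \ref{l:FH}, $F$ and $H$ satisfy the hypothesis of Lemma \ref{l:max} for some $M$.

Fix $\tau>0$. The function $v=u-T_*(\tau)$ solves \eqref{e:lin} with $\lambda=\Theta I_b$ and
\[
\Sigma(\bar\tau,\bar p)=P(\bar\tau,\bar p)/I_b(\bar\tau)-T_*(\tau).
\]
By dominated convergence, $P$ extends continuously to $p=0$ with value $I_a$. So $\sup_Z|\Sigma|\to0$ as $p\to0$, for fixed $n$. Lemma \ref{l:max} (2) gives
\[
\limsup_{p\to0}|u(\tau,p)-T_*(\tau)|\leq Cn^{-2},
\]
locally uniformly in $\tau$. We let $n\to\infty$.

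For the flux, note that $I_bu(u+p)-I_au\to0$ as $p\to0$. Moreover,
\[
\int_\eta^{2\eta}pu'\dd p=\big[p(u-T_*)\big]_\eta^{2\eta}-\int_\eta^{2\eta}(u-T_*)\dd p=o(\eta).\qedhere
\]
\end{proof}

\begin{prop}\label{p:unique}
Let $\eps>0$. Two solutions with the same non zero initial value coincide on some interval $[0,t_0]$ with $t_0>0$.
\end{prop}

\begin{proof}
Let $u$ and $\tilde u$ be the solutions, each written in its own time $\tau$. On a short interval, both satisfy \eqref{e:Lambda}, and their norms $|\cdot|_0$ and $|\cdot|_1$ are bounded. We take $\tau_0\leq1$ in this interval. The constants below do not depend on $\tau_0$. Let
\[
v=u-\tilde u,\qquad L=\sup_\tau\int(1+p)|v|\dd p\leq C|v|_0.
\]
The differences $I_a-\tilde I_a$, $I_b-\tilde I_b$ and $P-\tilde P$ are bounded by $CL$. The function $v$ solves \eqref{e:lin} with $\lambda=\Theta I_b$, right hand side $(F-\tilde F)'+H-\tilde H$, and
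\[
\lambda\Sigma=\Theta P-\tilde\Theta\tilde P-(\lambda-\tilde\lambda)\tilde u.
\]
We have $|\Sigma|\leq CL$ and $m(1+p)^{-2}|\Sigma|\leq C|v|_0$.

We estimate $F-\tilde F$ and $H-\tilde H$ as in Lemma \ref{l:FH}, letting the difference fall on one factor at a time. When it falls on $u_3-u_2$, we get $\eta|v|_1+C_\eta|v|_0$. In all the other terms we get $C|v|_0$, using the bounds for $u$ and $\tilde u$. The argument of Proposition \ref{p:holder} then gives $|v|_1\leq C|v|_0$. Therefore, Lemma \ref{l:max} applies with $v_0=0$ and $M=C|v|_0$.

Let $n\geq1$, and let $p_0$ satisfy $np_0^{1/4}\leq1/2$. Part (1) of the lemma gives
\[
\sup_{p\geq p_0}m|v|\leq C_{p_0}\tau_0^{1/10}|v|_0,\qquad\text{and hence}\qquad L\leq\big(Cp_0+C_{p_0}\tau_0^{1/10}\big)|v|_0.
\]
Part (2) gives
\[
\sup_{p\leq p_0}m|v|\leq CL+\big(Cn^{-2}+C_np_0^{1/4}\big)|v|_0.
\]
We choose $n$ large, then $p_0$ small, and then $\tau_0$ small. We obtain $|v|_0\leq\frac12|v|_0$, so $v=0$. Since $\mathrm dt=\mathrm d\tau/I_a$, the two changes of time agree as well.
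\end{proof}

\section{Existence and convergence to equilibrium}

\begin{proof}[Proof of Theorem \ref{t:global}]
Fix $T>0$, and let $u^\delta$ be the solutions of Theorem \ref{t:Linfty}. They satisfy \eqref{e:Lambda} with $\Lambda$ independent of $\delta$ and $T$. We apply Lemma \ref{l:max} (1) to \eqref{e:local}, with $p_0=2$ and $\Sigma=P/I_b$. Together with Lemma \ref{l:FH} and Proposition \ref{p:holder}, it gives on $[0,\tau_0]$
\[
|u^\delta|_0\leq C\|mu_0^\delta\|_{L^\infty}+C+C\tau_0^{1/10}|u^\delta|_0.
\]
The left hand side is finite by Lemma \ref{l:trunc}. We fix $\tau_0$ small and iterate. This shows that $(1+p)^6u^\delta\leq C_T$ on $[0,T]$, uniformly in $\delta$.

By Proposition \ref{p:holder} and a diagonal argument, a subsequence converges locally uniformly in $(0,\infty)^2$ to a function $u$ with the same bounds. By dominated convergence, $I_a$, $I_b$ and $E$ converge for every $t>0$. So does $S$, by Lemma \ref{l:macro}. For $\varphi\in C_c^\infty(0,\infty)$, the H\"older estimate bounds the integrand of \eqref{e:weak} by $Cx^{-3/4}$ near $x=0$, where it is supported in a bounded range of $y$. Thus we can pass to the limit in the equation.

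To check the initial condition, recall from the proof of Lemma \ref{l:max} (1) that, on any compact interval of momenta, $u^\delta$ differs by $O(\tau^{1/10})$ from a bounded solution of the heat equation with initial value $u_0^\delta$. Since $u_0^\delta\to u_0$ in $L^1$, it follows that $u(t)\to u_0$ in $L^1_{loc}$ as $t\to0$. The weighted bound gives $u\in C([0,\infty),L^1)$.

From Theorem \ref{t:Linfty} and Fatou's lemma, $u$ satisfies \eqref{e:bounds}, $E\equiv E_\ini$, and
\begin{equation}\label{e:limit}
S(t_2)-S(t_1)\geq c\int_{t_1}^{t_2}\mathcal D\dd t,\qquad\int_0^t\int p^3u\dd p\dd t\leq C(1+t).
\end{equation}
The last constant also depends on $\int p^4u_0$. Any other solution coincides with $u$ on a closed set of times. Since $u(t)\not\equiv0$, Proposition \ref{p:unique} shows that they coincide for all times.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:planck}]
By Proposition \ref{p:holder} with $m=1$, the family $\{u(t)\}_{t\geq1}$ is bounded and locally equicontinuous. Since the energy is bounded, every sequence of times has a subsequence along which $u(t)$ converges locally uniformly and in $L^1((1+p)\dd p)$. By Lemma \ref{l:macro}, the entropy converges along it.

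The entropy is bounded above, so \eqref{e:limit} gives $\int_0^\infty\mathcal D\dd t<\infty$. The second inequality in \eqref{e:limit} lets us choose $t_n\to\infty$ such that $\mathcal D(t_n)\to0$ and $\int p^3u(t_n)\dd p$ is bounded. Any limit of $u(t_n)$ therefore has energy exactly $E_\ini$. Its function $\theta$ is continuous, takes values in $[0,1)$, is not identically zero, and satisfies $\theta(x+y)=\theta(x)\theta(y)$. Hence $\theta$ is a decreasing exponential, and the limit is $pf_\infty$.

By monotonicity, $S(t)\to S(f_\infty)$ as $t\to\infty$. Thus any limit point of $f(t)$ has energy at most $E_\ini$ and entropy $S(f_\infty)$. By Lemma \ref{l:macro} (3), it equals $f_\infty$. Since the energies agree, Scheff\'e's lemma gives the convergence with the weight $p^3$. Finally, $u$ is bounded and converges in $L^1((1+p)\dd p)$, so $I_a$ and $I_b$ converge to their values at $f_\infty$. The ratio of these values is $T_\infty$.
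\end{proof}

\appendix

\section{The coefficients $A$ and $B$}

\begin{lemma}\label{l:AB}
Let $A$ and $B$ be given by \eqref{e:AB}, and $h=s-1$.
\begin{enumerate}
\item For every $q\geq3$, we have $B\geq h^{-3/2}\one_{\{s<2\}}$. Moreover, $A\leq h^{-3/2}+Ch^{-1/2}$ for $s\leq5$, $A\leq0$ for $s\geq5/2$, and $A\leq-1/2$ for $s\geq5$. The constant $C$ is universal.
\item If $q=3$ and $h\leq3/2$, then $A\leq1.04\,h^{-3/2}$.
\item If $q=3$ and $h\leq3/2$, then $s^{2/3}A-B\leq(1.36\,h^{-1/2}-3)_+$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $r\geq l\geq1$, $r^2=h^{-1}(1+h^2/s)$ and $r^2-l^2=2/(s(s^2-1))$. Therefore
\begin{equation}\label{e:elem}
h^{-1/2}\leq r\leq h^{-1/2}\Big(1+\frac{h^2}{2s}\Big),\qquad h(r-l)\leq\frac1{s(s+1)},\qquad r^3-l^3\leq\frac{3r}{s(s^2-1)}.
\end{equation}

For (1), we write
\[
B=r^3+l^3-\alpha h(r-l)+(\alpha-1/q)\,l-(1-1/q)\,r\one_{\{s>2\}}\geq r^3+\tfrac12-r\one_{\{s>2\}}.
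\]
This gives the bound for $B$. The first bound for $A$ follows from $A\leq A^+\leq r(1/h+s+1)$. The other two follow from
\[
A=s(r^3-l^3)+\frac\alpha s(r-l)-\Big(1-\frac1q\Big)r\leq r\Big(\frac{3+s^{-2}}{s^2-1}-\frac23\Big).
\]

For (2), we have $\alpha=1/3$, and
\[
A=r\Big(\frac1h+\frac23\Big)+\Big(1-\frac1{3s}\Big)h(r-l)-l\Big(\frac43+\frac1{s+1}\Big)\leq r\Big(\frac1h+\frac23\Big)-\frac43.
\]
By \eqref{e:elem},
\[
h^{3/2}A\leq1+\frac23h+\frac12h^2-\frac43h^{3/2}.
\]
On $[0,3/2]$, the right hand side is maximal at $\sqrt h=1-1/\sqrt3$, where it is less than $1.035$.

For (3), we use $hr^2=h+1/s=1+h^2/s$ and $(s+1)l^2=3+h^2/s$ to compute
\[
A-B=\frac23\big(1+\one_{\{s>2\}}\big)r-\frac{10}3l+\frac43\frac{h^2}s(r-l).
\]
By \eqref{e:elem}, the last term is at most $\frac43\,h/(s^2(s+1))\leq1/6$. By (2) and $s^{2/3}-1\leq2h/3$,
\[
s^{2/3}A-B\leq\frac23\big(1+\one_{\{s>2\}}\big)r-\frac{19}6+\frac23\cdot1.04\,h^{-1/2}.
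\]
If $h\leq1$, then $r\leq h^{-1/2}+1/4$, and the right hand side is at most $1.36\,h^{-1/2}-3$. If $h>1$, then $r\leq\sqrt{3/2}$, and it is negative.
\end{proof}

\end{document}
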